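\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inpr}[2]{\langle #1,#2\rangle}
\newcommand{\Prox}{\mathrm{Prox}^{\gamma}_{g}}
\DeclareMathOperator*{\minimize}{minimize}
\setlist[enumerate]{label=\roman*)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{FISTA keeps its rate and converges weakly with $\gamma L\leq 4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
FISTA minimizes the sum of two convex functions, one with an $L$-Lipschitz gradient and one with a computable proximal operator. Its convergence theory asks for a step size $\gamma\leq 1/L$, although on quadratic problems the method is stable up to $\gamma=4/(3L)$. We close this gap. For all $\gamma\leq 4/(3L)$, on every such problem that has a solution $x_\star$, the unmodified method has suboptimality at most $2\norm{x_0-x_\star}^2/(\gamma(k+1)^2)$ after $k$ iterations, and its iterates converge weakly to a solution. The longest step lowers the bound of Beck and Teboulle by a quarter. For a constant momentum parameter $\beta\in[0,1)$, we prove weak convergence when $\gamma L<2(1+\beta)/(1+2\beta)$. A one-dimensional example shows that neither range can be enlarged.
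\end{abstract}

\section{The FISTA method}

The fast iterative shrinkage-thresholding algorithm (FISTA) of Beck and Teboulle \cite{BT} extends Nesterov's accelerated gradient method \cite{Nes83} to the problem
\begin{align}\label{eq:problem}
  \minimize_{x\in\Hil}\; f(x)+g(x).
\end{align}
Here $\Hil$ is a real Hilbert space, $f\colon\Hil\to\Real$ is convex with an $L$-Lipschitz gradient, and $g\colon\Hil\to\Real\cup\{\infty\}$ is proper, convex, and lower semicontinuous. Given a step size $\gamma>0$ and a point $y_1=x_0\in\Hil$, the method computes, for $k\geq1$,
\begin{subequations}\label{eq:iteration}
\begin{align}
  x_k&=\Prox\bigl(y_k-\gamma\nabla f(y_k)\bigr),\\
  y_{k+1}&=x_k+\beta_k(x_k-x_{k-1}).
\end{align}
\end{subequations}
The momentum parameters are $\beta_k=(t_k-1)/t_{k+1}$, where
\begin{align}\label{eq:BT}
  t_1=1,\qquad t_{k+1}=\tfrac12+\sqrt{t_k^2+\tfrac14}.
\end{align}

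For $\gamma L\leq1$, the suboptimality of $x_k$ is at most $2\norm{x_0-x_\star}^2/(\gamma(k+1)^2)$, where $x_\star$ is any solution \cite[Theorem~4.4]{BT}. Chambolle and Dossal \cite{CD} proved weak convergence of the iterates for the variant $t_k=1+(k-1)/a$ with $a>2$. Convergence of the iterates for the original choice \eqref{eq:BT} was obtained only recently \cite{BFN,JR}. These works also assume $\gamma L\leq1$. For constant momentum $\beta_k=\beta$, convergence is known for all $\beta\in[0,1)$ when $\gamma L\leq1$ \cite{JM}. Monotone operator arguments allow longer steps, but need $\beta<1/3$ \cite{LP}.

Quadratic problems suggest that more is true. If $f$ is quadratic and $g=0$, an eigenvalue computation places the stability limit at $\gamma L=2(1+\beta)/(1+2\beta)$, which tends to $4/3$ as $\beta\to1$. Accordingly, the best step size for Nesterov's method on $\mu$-strongly convex quadratics is $4/(3L+\mu)$ \cite{LRP}. Such computations can be misleading, since the heavy-ball method tuned for quadratics may cycle on other strongly convex functions \cite{LRP}. Steps longer than $1/L$ have been used in modified forms of FISTA, for example in \cite{YY} and, with restarts and a safeguard that shrinks the step, in \cite{LLS}. Changing the coefficients of the method also leads to better constants \cite{KF,JDR}. We know of no result that decides whether FISTA itself converges on the class \eqref{eq:problem} when $1<\gamma L\leq4/3$.

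We show that it does. The bound of Beck and Teboulle and the weak convergence of the iterates both hold under the condition
\begin{align}\label{eq:step}
  0<\gamma L\leq\frac43,
\end{align}
and the method can diverge for every longer step. For constant momentum $\beta\in[0,1)$, we show that \eqref{eq:iteration} converges on all solvable problems \eqref{eq:problem} if and only if
\begin{align}\label{eq:step-constant}
  0<\gamma L<\frac{2(1+\beta)}{1+2\beta}.
\end{align}

The approach comes from the analysis of the Chambolle--Pock method by Banert, Upadhyaya, and Giselsson \cite{BUG}, continued in \cite{Upa}. They split the optimality gap into two nonnegative parts and let function values enter the Lyapunov function. This allows them to use the subgradient inequality between consecutive iterates in both directions, with unequal weights. In our setting, the direction that the classical proof omits cancels the inner product that couples $\nabla f$ and $\partial g$. We also need the gradients $\nabla f(x_k)$, which the algorithm never evaluates. The weights were found with a frequency-domain multiplier test of the kind used in \cite{LRP}, but the proofs do not depend on that test.

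\section{Preliminaries}

We write $\partial g$ for the convex subdifferential of $g$, and $\Prox(x)$ for the unique minimizer of $g+\frac1{2\gamma}\norm{\cdot-x}^2$. The map $\Prox$ is nonexpansive, and
\begin{align}\label{eq:prox}
  p=\Prox(x)\quad\Longleftrightarrow\quad \tfrac1\gamma(x-p)\in\partial g(p).
\end{align}
Every convex function $f$ with an $L$-Lipschitz gradient satisfies
\begin{align}
  \inpr{\nabla f(x)}{x-y}&\geq f(x)-f(y)+\frac1{2L}\norm{\nabla f(x)-\nabla f(y)}^2,\label{eq:interp}\\
  \inpr{\nabla f(x)-\nabla f(y)}{x-y}&\geq\frac1L\norm{\nabla f(x)-\nabla f(y)}^2\label{eq:coco}
\end{align}
for all $x,y\in\Hil$. These facts can be found in \cite[Chapters~12, 16, and~18]{BC}.

Two elementary relations will be used repeatedly. For $p,q\in\Hil$ and $t\in\Real$,
\begin{align}\label{eq:affine}
  \norm{tp+(1-t)q}^2=t\norm{p}^2+(1-t)\norm{q}^2+t(t-1)\norm{p-q}^2.
\end{align}
For finitely many $p_i\in\Hil$ and $\lambda_i\geq0$, the Cauchy--Schwarz inequality gives
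\begin{align}\label{eq:CS}
  \sum_i\lambda_i\norm{p_i}^2\geq\Bigl(\sum_i\frac1{\lambda_i}\Bigr)^{-1}\Bigl\lVert\sum_ip_i\Bigr\rVert^2,
\end{align}
where the right-hand side is read as $0$ if some $\lambda_i$ vanishes.

\section{Main results}

We make one assumption on the problem and one on the momentum parameters.

\begin{assumption}\label{ass:problem}
The following hold:
\begin{enumerate}
  \item $f\colon\Hil\to\Real$ is convex and differentiable, and $\nabla f$ is $L$-Lipschitz with $L>0$,
  \item $g\colon\Hil\to\Real\cup\{\infty\}$ is proper, convex, and lower semicontinuous, and
  \item $f+g$ has a minimizer.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:momentum}
For $k\geq1$, we have $\beta_k=(t_k-1)/t_{k+1}$, where
\begin{enumerate}
  \item $t_1=1$ and $t_k\to\infty$,
  \item the increments $t_{k+1}-t_k$ are positive and nonincreasing, and
  \item $t_{k+1}^2-t_{k+1}\leq t_k^2$.
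\end{enumerate}
\end{assumption}

The sequence \eqref{eq:BT} satisfies Assumption~\ref{ass:momentum}: iii) holds with equality, and the increment $\frac12+(t_k^2+\frac14)^{1/2}-t_k$ exceeds $\frac12$ and decreases as $t_k$ grows. In particular, $t_k\geq(k+1)/2$. The sequences $t_k=1+(k-1)/a$ with $a\geq2$ satisfy the assumption as well.

We denote the suboptimality of a point $x$ by
\begin{align*}
  J(x)=f(x)+g(x)-\min(f+g).
\end{align*}

\begin{theorem}[\textnormal{Convergence rate}]\label{thm:rate}
Let Assumptions~\ref{ass:problem} and~\ref{ass:momentum} hold, let $0<\gamma L\leq4/3$, and let $x_\star$ be any solution of \eqref{eq:problem}. For every $x_0\in\Hil$, the iterates of \eqref{eq:iteration} satisfy
\begin{align*}
  J(x_k)\leq\frac{\norm{x_0-x_\star}^2}{2\gamma t_k^2}
\end{align*}
for $k=1$ and for all $k$ with $t_k\geq3/2$. In particular, if $t_k$ is given by \eqref{eq:BT} or by $t_k=(k+1)/2$, then
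\begin{align*}
  J(x_k)\leq\frac{2\norm{x_0-x_\star}^2}{\gamma(k+1)^2}\qquad\text{for all }k\geq1.
\end{align*}
\end{theorem}

\begin{theorem}[\textnormal{Weak convergence}]\label{thm:weak}
Under the hypotheses of Theorem~\ref{thm:rate}, the sequence $(x_k)_{k=0}^\infty$ converges weakly to a solution of \eqref{eq:problem}.
\end{theorem}

\begin{theorem}[\textnormal{Constant momentum}]\label{thm:constant}
Let Assumption~\ref{ass:problem} hold, let $\beta_k=\beta\in[0,1)$ for all $k\geq1$, and let $\gamma$ satisfy \eqref{eq:step-constant}. For every $x_0\in\Hil$, the iterates $x_k$ of \eqref{eq:iteration} converge weakly to a solution of \eqref{eq:problem}, and $J(x_k)=o(1/k)$.
\end{theorem}

Section~\ref{sec:lemmas} collects inequalities that hold for all step sizes, and Section~\ref{sec:Lyapunov} combines them into two Lyapunov functions. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:counterexample} shows that \eqref{eq:step} and \eqref{eq:step-constant} are necessary, and Section~\ref{sec:constant} shows that the leading constant in Theorem~\ref{thm:rate} is exact.

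\section{Two lemmas}\label{sec:lemmas}

In this section, Assumption~\ref{ass:problem} holds, and $\gamma>0$ and $\beta_k\geq0$ are arbitrary. Following \cite{BUG}, we measure $f$ and $g$ relative to their affine minorants at a solution.

\begin{definition}\label{def:gaps}
Given a solution $x_\star$ of \eqref{eq:problem}, let
\begin{align*}
  F(x)&=f(x)-f(x_\star)-\inpr{\nabla f(x_\star)}{x-x_\star},\\
  G(x)&=g(x)-g(x_\star)+\inpr{\nabla f(x_\star)}{x-x_\star}.
\end{align*}
For $k\geq0$, write $F_k=F(x_k)$, $G_k=G(x_k)$, $J_k=J(x_k)$, and $w_k=\nabla F(x_k)$. For $k\geq1$, let
\begin{align*}
  u_k&=\nabla F(y_k), & v_k&=\tfrac1\gamma(y_k-x_k)-u_k,\\
  e_k&=u_k-w_{k-1}, & d_k&=x_k-x_{k-1},
\end{align*}
and
\begin{align*}
  \Phi_k=F(y_k)+G_k+\frac\gamma2\bigl(\norm{v_k}^2-\norm{u_k}^2\bigr)+\frac1{2L}\norm{e_k}^2.
\end{align*}
\end{definition}

Without its last term, $\Phi_k$ is the forward--backward envelope \cite{PB} at $y_k$ minus the optimal value. The function $F$ is convex with an $L$-Lipschitz gradient, so \eqref{eq:interp} and \eqref{eq:coco} apply to it.

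\begin{lemma}\label{lem:properties}
The quantities in Definition~\ref{def:gaps} have the following properties for $x\in\Hil$ and $k\geq1$.
\begin{enumerate}
  \item $F+G=J$, $G\geq0$, and $\frac1{2L}\norm{\nabla F(x)}^2\leq F(x)\leq\frac L2\norm{x-x_\star}^2$.
  \item $F$ and $G$ do not depend on the choice of the solution $x_\star$.
  \item $v_k\in\partial G(x_k)$, and hence $G_k<\infty$.
  \item For every $\lambda\geq0$,
  \begin{align*}
    \Phi_k+\lambda F_{k-1}\geq\frac1{2L}\Bigl(\frac{1+2\lambda}{1+\lambda}-\gamma L\Bigr)\norm{u_k}^2+\frac\gamma2\norm{v_k}^2.
  \end{align*}
  \item $\displaystyle\Phi_k\geq J_k+\frac\gamma2\norm{w_k+v_k}^2+\frac{1-\gamma L}{2L}\norm{w_k-u_k}^2+\frac1{2L}\norm{e_k}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{i)} The identity is immediate, and $G\geq0$ because $-\nabla f(x_\star)\in\partial g(x_\star)$. Since $F(x_\star)=0$ and $\nabla F(x_\star)=0$, applying \eqref{eq:interp} to $(x_\star,x)$ gives the lower bound on $F$. Applying it to $(x,x_\star)$ and using Young's inequality gives the upper bound.

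\textit{ii)} Let $\tilde x$ be another solution. By i), $F(\tilde x)=G(\tilde x)=0$ and $\nabla f(\tilde x)=\nabla f(x_\star)$. The functions built from $\tilde x$ therefore differ from $F$ and $G$ by constants. Evaluating at $\tilde x$ shows that these constants are zero.

\textit{iii)} This follows from \eqref{eq:prox}, since $\partial G=\partial g+\nabla f(x_\star)$.

\textit{iv)} We have $G_k\geq0$ and $F(y_k)\geq\frac1{2L}\norm{u_k}^2$. By i) and \eqref{eq:CS}, we also have
\begin{align*}
  \lambda F_{k-1}+\frac1{2L}\norm{e_k}^2\geq\frac1{2L}\bigl(\lambda\norm{w_{k-1}}^2+\norm{e_k}^2\bigr)\geq\frac{\lambda}{2L(1+\lambda)}\norm{u_k}^2.
\end{align*}

\textit{v)} Since $y_k-x_k=\gamma(u_k+v_k)$, inequality \eqref{eq:interp} at $(x_k,y_k)$ reads
\begin{align*}
  F(y_k)\geq F_k+\gamma\inpr{w_k}{u_k+v_k}+\frac1{2L}\norm{w_k-u_k}^2.
\end{align*}
Insert this into $\Phi_k$ and use
\begin{equation*}
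  2\inpr{w_k}{u_k+v_k}+\norm{v_k}^2-\norm{u_k}^2=\norm{w_k+v_k}^2-\norm{w_k-u_k}^2.\qedhere
\end{equation*}
\end{proof}

The second lemma measures the progress of one step toward $x_\star$ and toward the previous iterate. We set $\beta_0=0$, in agreement with $y_1=x_0$. Here and below, a term with a zero coefficient is omitted, even if it involves the index $-1$ or the possibly infinite value $G_0$.

\begin{lemma}\label{lem:steps}
Let $B_k=\beta_k\bigl(F_k-F_{k-1}+\frac1{2L}\norm{w_k-w_{k-1}}^2\bigr)$. For $k\geq0$,
\begin{multline}\label{eq:solution}
  \frac1\gamma\bigl(\norm{y_{k+1}-x_\star}^2-\norm{x_{k+1}-x_\star}^2\bigr)\\
  \geq\Phi_{k+1}+F_k+G_{k+1}+B_k+\frac{2-\gamma L}{2L}\norm{u_{k+1}}^2.
\end{multline}
For $k\geq2$, and also for $k=1$ if $\beta_1=0$,
\begin{multline}\label{eq:previous}
  \frac1\gamma\bigl(\norm{y_{k+1}-x_k}^2-\norm{x_{k+1}-x_k}^2\bigr)
  \geq\Phi_{k+1}-\Phi_k+B_k+\beta_k(G_k-G_{k-1})\\
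  +\frac1{2L}\bigl(\norm{e_{k+1}}^2+\norm{e_k}^2\bigr)+\frac{1-\gamma L}{2L}\norm{u_{k+1}-u_k}^2.
\end{multline}
\end{lemma}

\begin{proof}
From $y_{k+1}-x_{k+1}=\gamma(u_{k+1}+v_{k+1})$ we get, for every $p\in\Hil$,
\begin{multline}\label{eq:identity}
  \frac1\gamma\bigl(\norm{y_{k+1}-p}^2-\norm{x_{k+1}-p}^2\bigr)=\inpr{u_{k+1}+v_{k+1}}{y_{k+1}+x_{k+1}-2p}\\
  =2\inpr{u_{k+1}}{y_{k+1}-p}+2\inpr{v_{k+1}}{x_{k+1}-p}+\gamma\bigl(\norm{v_{k+1}}^2-\norm{u_{k+1}}^2\bigr).
\end{multline}
Moreover, \eqref{eq:interp} at $(x_k,x_{k-1})$ gives
\begin{align}\label{eq:B}
  \inpr{w_k}{y_{k+1}-x_k}=\beta_k\inpr{w_k}{d_k}\geq B_k.
\end{align}

Take $p=x_\star$. By \eqref{eq:interp} and $v_{k+1}\in\partial G(x_{k+1})$, the right-hand side of \eqref{eq:identity} is at least
\begin{multline*}
  2F(y_{k+1})+\frac1L\norm{u_{k+1}}^2+2G_{k+1}+\gamma\bigl(\norm{v_{k+1}}^2-\norm{u_{k+1}}^2\bigr)\\
  =\Phi_{k+1}+\Bigl(F(y_{k+1})-\frac1{2L}\norm{e_{k+1}}^2\Bigr)+G_{k+1}+\frac{2-\gamma L}{2L}\norm{u_{k+1}}^2+\frac\gamma2\norm{v_{k+1}}^2.
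\end{multline*}
By \eqref{eq:interp} at $(x_k,y_{k+1})$ and \eqref{eq:B}, the term in large parentheses is at least $F_k+B_k$. This proves \eqref{eq:solution}.

Now take $p=x_k$. We bound the two copies of $\inpr{u_{k+1}}{y_{k+1}-x_k}$ in different ways. For the first, write $y_{k+1}-x_k=y_{k+1}-y_k+\gamma(u_k+v_k)$ and use \eqref{eq:interp}:
\begin{multline}\label{eq:first}
  \inpr{u_{k+1}}{y_{k+1}-x_k}\\
  \geq F(y_{k+1})-F(y_k)+\frac1{2L}\norm{u_{k+1}-u_k}^2+\gamma\inpr{u_{k+1}}{u_k+v_k}.
\end{multline}
For the second, write $u_{k+1}=e_{k+1}+w_k$ and use \eqref{eq:coco} and \eqref{eq:B}:
\begin{align}\label{eq:second}
  \inpr{u_{k+1}}{y_{k+1}-x_k}\geq\frac1L\norm{e_{k+1}}^2+B_k.
\end{align}
For $G$, we use the three subgradient inequalities
\begin{align*}
  \inpr{v_{k+1}}{d_{k+1}}\geq G_{k+1}-G_k\geq\inpr{v_k}{d_{k+1}},\qquad \inpr{v_k}{d_k}\geq G_k-G_{k-1}.
\end{align*}
Since $d_{k+1}=\beta_kd_k-\gamma(u_{k+1}+v_{k+1})$, they yield
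\begin{align}
  2\inpr{v_{k+1}}{d_{k+1}}&\geq G_{k+1}-G_k+\inpr{v_k}{d_{k+1}}\notag\\
  &\geq G_{k+1}-G_k+\beta_k(G_k-G_{k-1})-\gamma\inpr{v_k}{u_{k+1}+v_{k+1}}.\label{eq:third}
\end{align}
When \eqref{eq:first}, \eqref{eq:second}, and \eqref{eq:third} are inserted into \eqref{eq:identity}, the mixed product $\inpr{u_{k+1}}{v_k}$ cancels. The remaining terms with a factor $\gamma$ are
\begin{multline*}
  \gamma\inpr{v_{k+1}}{v_{k+1}-v_k}-\gamma\inpr{u_{k+1}}{u_{k+1}-u_k}
  =\frac\gamma2\bigl(\norm{v_{k+1}}^2-\norm{v_k}^2+\norm{v_{k+1}-v_k}^2\bigr)\\
  -\frac\gamma2\bigl(\norm{u_{k+1}}^2-\norm{u_k}^2+\norm{u_{k+1}-u_k}^2\bigr).
\end{multline*}
Dropping $\frac\gamma2\norm{v_{k+1}-v_k}^2$ and collecting $\Phi_{k+1}-\Phi_k$ gives \eqref{eq:previous}.
\end{proof}

For $\gamma L>1$, the last term of \eqref{eq:previous} has a negative coefficient. We will compensate for it by applying \eqref{eq:CS} to the decomposition
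\begin{align}\label{eq:path}
  u_{k+1}-u_k=e_{k+1}+(w_k-w_{k-1})-e_k.
\end{align}
When $\beta_k=1$, the squared norms of these three vectors have equal weights in \eqref{eq:previous}. This raises the admissible value of $\gamma L$ from $1$ to $1+1/3$.

\section{Lyapunov analysis}\label{sec:Lyapunov}

Under Assumption~\ref{ass:momentum}, the Lyapunov analysis uses the coefficients
\begin{align*}
  s_k=t_{k+1}(t_{k+1}-1),\qquad b_k=t_{k+1}(t_k-1),\qquad c_k=(t_{k+1}-1)(t_k-1).
\end{align*}
They satisfy $t_{k+1}+s_k=t_{k+1}^2$, $b_k=t_{k+1}^2\beta_k$, $c_k=s_k\beta_k$, and $b_1=c_1=\beta_1=0$. We first record the inequalities between them.

\begin{lemma}\label{lem:coefficients}
Let Assumption~\ref{ass:momentum} hold and let $k\geq1$. Then
\begin{enumerate}
  \item $t_k(t_k-1)\leq b_k<s_k\leq t_k^2$ and $c_k\geq(t_k-1)^2$,
  \item $s_k-b_k\leq\frac23t_{k+1}$, and $s_k\leq2b_k$ if $k\geq2$, and
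  \item $t_{k+1}+b_k-b_{k+1}=t_k+c_k-c_{k+1}\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{i)} This follows from $1\leq t_k<t_{k+1}$ and Assumption~\ref{ass:momentum}~iii).

\textit{ii)} Let $h_k=t_{k+1}-t_k$, so that $s_k-b_k=t_{k+1}h_k$. From $t_2^2-t_2\leq1$ we get $h_k\leq h_1\leq(\sqrt5-1)/2<2/3$. If $k\geq2$, then $h_k\leq h_1\leq t_k-1$, and hence $s_k-b_k\leq b_k$.

\textit{iii)} Both expressions equal $t_kt_{k+1}-t_{k+2}(t_{k+1}-1)$. Since the increments are nonincreasing, $t_kt_{k+2}\leq(t_k+t_{k+2})^2/4\leq t_{k+1}^2$. Multiplying this by $t_{k+1}(t_{k+1}-1)\leq t_k^2$ and dividing by $t_kt_{k+1}$ gives $t_{k+2}(t_{k+1}-1)\leq t_kt_{k+1}$.
\end{proof}

\begin{lemma}[Lyapunov inequality]\label{lem:Lyapunov}
Let the hypotheses of Theorem~\ref{thm:rate} hold. For $k\geq1$, define $z_k=x_{k-1}+t_kd_k$ and
\begin{align*}
  V_k=\frac1\gamma\norm{z_k-x_\star}^2+t_k^2\Phi_k+\frac{t_k}{6L}\norm{u_k}^2+b_kF_{k-1}+t_kG_k+c_kG_{k-1}.
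\end{align*}
Then $V_{k+1}\leq V_k\leq\frac1\gamma\norm{x_0-x_\star}^2$ for all $k\geq2$.
\end{lemma}

\begin{proof}
Let $k\geq1$. The definition of $\beta_k$ gives
\begin{align*}
  z_k=t_{k+1}y_{k+1}+(1-t_{k+1})x_k,\qquad z_{k+1}=t_{k+1}x_{k+1}+(1-t_{k+1})x_k.
\end{align*}
By \eqref{eq:affine}, the quantity $\frac1\gamma(\norm{z_k-x_\star}^2-\norm{z_{k+1}-x_\star}^2)$ is therefore $t_{k+1}$ times the left-hand side of \eqref{eq:solution} plus $s_k$ times the left-hand side of \eqref{eq:previous}. Using $\gamma L\leq4/3$, we obtain
\begin{align*}
  &\frac1\gamma\bigl(\norm{z_k-x_\star}^2-\norm{z_{k+1}-x_\star}^2\bigr)\\
  &\quad\geq t_{k+1}^2\Phi_{k+1}-s_k\Phi_k+(t_{k+1}+b_k)F_k-b_kF_{k-1}\\
  &\qquad+t_{k+1}G_{k+1}+c_k(G_k-G_{k-1})+\frac{t_{k+1}}{3L}\norm{u_{k+1}}^2\\
  &\qquad+\frac1{2L}\bigl(s_k\norm{e_{k+1}}^2+b_k\norm{w_k-w_{k-1}}^2+s_k\norm{e_k}^2\bigr)-\frac{s_k}{6L}\norm{u_{k+1}-u_k}^2.
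\end{align*}
By \eqref{eq:CS} and \eqref{eq:path}, the last line is at least $-\frac{\delta_k}{6L}\norm{u_{k+1}-u_k}^2$, where
\begin{align*}
  \delta_k=s_k-\frac{3s_kb_k}{s_k+2b_k}=\frac{s_k(s_k-b_k)}{s_k+2b_k}.
\end{align*}
In terms of $V_k$, this says that
\begin{align*}
  V_k-V_{k+1}&\geq(t_k^2-s_k)\Phi_k+(t_{k+1}+b_k-b_{k+1})F_k+(t_k+c_k-c_{k+1})G_k\\
  &\quad+\frac1{6L}\bigl(t_k\norm{u_k}^2+t_{k+1}\norm{u_{k+1}}^2-\delta_k\norm{u_{k+1}-u_k}^2\bigr).
\end{align*}
The three coefficients in the first line are nonnegative by Lemma~\ref{lem:coefficients}. Lemma~\ref{lem:properties}~iv) with $\lambda=0$ gives $\Phi_k\geq-\frac1{6L}\norm{u_k}^2$, and Lemma~\ref{lem:coefficients}~i) gives $t_k-(t_k^2-s_k)\geq s_k-b_k$. Hence
\begin{align}\label{eq:remainder}
  6L(V_k-V_{k+1})\geq(s_k-b_k)\norm{u_k}^2+t_{k+1}\norm{u_{k+1}}^2-\delta_k\norm{u_{k+1}-u_k}^2.
\end{align}
If $k\geq2$, then $2\delta_k\leq s_k-b_k\leq t_{k+1}$ by Lemma~\ref{lem:coefficients}~ii). Since $\norm{u_{k+1}-u_k}^2\leq2\norm{u_k}^2+2\norm{u_{k+1}}^2$, it follows that $V_{k+1}\leq V_k$.

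It remains to bound $V_2$. We have $\delta_1=s_1\leq\min\{1,\frac23t_2\}$ and $\norm{u_2-u_1}^2\leq3\norm{u_1}^2+\frac32\norm{u_2}^2$. Thus \eqref{eq:remainder} with $k=1$ gives $V_2\leq V_1+\frac1{3L}\norm{u_1}^2$. Since $z_1=x_1$ and $\frac1{2L}\norm{u_1}^2\leq F(y_1)=F_0$, we get
\begin{align}\label{eq:start}
  V_2\leq\frac1\gamma\norm{x_1-x_\star}^2+\Phi_1+F_0+G_1\leq\frac1\gamma\norm{x_0-x_\star}^2,
\end{align}
where the second inequality follows from \eqref{eq:solution} with $k=0$.
\end{proof}

Because $\Phi_k$ can be negative, lower bounds on $V_k$ need their own argument.

\begin{lemma}\label{lem:lower}
In the setting of Lemma~\ref{lem:Lyapunov}, let $k\geq2$. Then
\begin{enumerate}
  \item $V_k\geq\frac1\gamma\norm{z_k-x_\star}^2$, and
  \item $V_k\geq2t_k^2J_k$ if $t_k\geq3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t_k$, and recall that $b_k\geq t(t-1)$ and $c_k\geq(t-1)^2$.

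\textit{i)} Since $F$ and $G$ are nonnegative,
\begin{align*}
  V_k-\frac1\gamma\norm{z_k-x_\star}^2\geq t\Bigl(\Phi_k+\frac1{6L}\norm{u_k}^2\Bigr)+t(t-1)(\Phi_k+F_{k-1}).
\end{align*}
The two terms on the right are nonnegative by Lemma~\ref{lem:properties}~iv) with $\lambda=0$ and $\lambda=1$, respectively.

\textit{ii)} Since $z_k-x_\star=(x_k-x_\star)+(t-1)d_k$, inequality \eqref{eq:interp} and $v_k\in\partial G(x_k)$ give
\begin{align*}
  \inpr{w_k}{z_k-x_\star}&\geq tF_k-(t-1)F_{k-1}+\frac1{2L}\bigl(\norm{w_k}^2+(t-1)\norm{w_k-w_{k-1}}^2\bigr),\\
  \inpr{v_k}{z_k-x_\star}&\geq tG_k-(t-1)G_{k-1}.
\end{align*}
Let $\xi=tw_k+(t-1)v_k=(t-1)(w_k+v_k)+w_k$. Convexity of the squared norm and $\gamma L\leq4/3$ give
\begin{align*}
  \frac\gamma4\norm{\xi}^2\leq\frac{\gamma t(t-1)}4\norm{w_k+v_k}^2+\frac{t}{3L}\norm{w_k}^2.
\end{align*}
We insert these three estimates into $\frac1\gamma\norm{z_k-x_\star}^2\geq\inpr{\xi}{z_k-x_\star}-\frac\gamma4\norm{\xi}^2$ and find
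\begin{multline*}
  V_k\geq t^2J_k+t^2\Phi_k-\frac{\gamma t(t-1)}4\norm{w_k+v_k}^2\\
  +\frac t{6L}\bigl(\norm{u_k}^2+\norm{w_k}^2+3(t-1)\norm{w_k-w_{k-1}}^2\bigr).
\end{multline*}
Next, bound $\Phi_k$ by Lemma~\ref{lem:properties}~v). The resulting coefficient of $\norm{w_k+v_k}^2$ is positive, so
\begin{multline*}
  \frac{6L}t\bigl(V_k-2t^2J_k\bigr)\geq\bigl(\norm{u_k}^2+\norm{w_k}^2\bigr)\\
  +3\bigl((t-1)\norm{w_k-w_{k-1}}^2+t\norm{e_k}^2\bigr)-t\norm{w_k-u_k}^2.
\end{multline*}
Apply \eqref{eq:CS} to both groups on the right, using $w_k-u_k=(w_k-w_{k-1})-e_k$ for the second. The right-hand side is then at least
\begin{align*}
  \Bigl(\frac12+\frac{3t(t-1)}{2t-1}-t\Bigr)\norm{w_k-u_k}^2=\frac{2t^2-2t-1}{2(2t-1)}\norm{w_k-u_k}^2,
\end{align*}
which is nonnegative for $t\geq3/2$.
\end{proof}

For constant momentum, inequality \eqref{eq:previous} alone provides a Lyapunov function.

\begin{lemma}[Lyapunov inequality for constant momentum]\label{lem:constant}
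Let the hypotheses of Theorem~\ref{thm:constant} hold. For $k\geq2$, define
\begin{align*}
  E_k=\Phi_k+\beta J_{k-1}+\frac1\gamma\norm{d_k}^2+\frac{L\beta(1-\beta)}2\norm{d_{k-1}}^2.
\end{align*}
Then $E_k\geq0$ and
\begin{align*}
  E_{k+1}\leq E_k-\frac{1-\beta}{2\gamma}\bigl(2(1+\beta)-\gamma L(1+2\beta)\bigr)\norm{d_k}^2.
\end{align*}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:properties}~iv) with $\lambda=\beta$ gives
\begin{align*}
  E_k&\geq\frac1{2L}\Bigl(\frac{1+2\beta}{1+\beta}-\gamma L\Bigr)\norm{u_k}^2+X,\\
  X&=\frac\gamma2\norm{v_k}^2+\frac1\gamma\norm{d_k}^2+\frac{L\beta(1-\beta)}2\norm{d_{k-1}}^2.
\end{align*}
This shows $E_k\geq0$ if $\gamma L\leq1$. Otherwise $L>1/\gamma$. Applying the Cauchy--Schwarz inequality to $\gamma u_k=-\gamma v_k-d_k+\beta d_{k-1}$ then yields
\begin{align*}
  \gamma\norm{u_k}^2\leq\Bigl(2+1+\frac{2\beta}{1-\beta}\Bigr)X=\frac{3-\beta}{1-\beta}X.
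\end{align*}
Together with \eqref{eq:step-constant}, this gives
\begin{align*}
  2LE_k\geq\Bigl(\frac{1+2\beta}{1+\beta}-\gamma L\,\frac{1+\beta}{3-\beta}\Bigr)\norm{u_k}^2
  \geq\frac{1+5\beta+2\beta^2-6\beta^3}{(1+\beta)(1+2\beta)(3-\beta)}\norm{u_k}^2\geq0.
\end{align*}

To prove the decrease, we combine \eqref{eq:previous} with \eqref{eq:CS} and \eqref{eq:path}:
\begin{multline*}
  \frac1\gamma\bigl(\beta^2\norm{d_k}^2-\norm{d_{k+1}}^2\bigr)\\
  \geq\Phi_{k+1}-\Phi_k+\beta(J_k-J_{k-1})+\frac1{2L}\Bigl(\frac{1+3\beta}{1+2\beta}-\gamma L\Bigr)\norm{u_{k+1}-u_k}^2.
\end{multline*}
By \eqref{eq:step-constant}, the factor in large parentheses exceeds $-(1-\beta)/(1+2\beta)$. Since $y_{k+1}-y_k=(1+\beta)d_k-\beta d_{k-1}$, we also have
\begin{align*}
  \norm{u_{k+1}-u_k}^2\leq L^2(1+2\beta)\bigl((1+\beta)\norm{d_k}^2+\beta\norm{d_{k-1}}^2\bigr).
\end{align*}
Therefore
\begin{multline*}
  \Phi_{k+1}+\beta J_k+\frac1\gamma\norm{d_{k+1}}^2\\
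  \leq\Phi_k+\beta J_{k-1}+\frac{\beta^2}\gamma\norm{d_k}^2+\frac{L(1-\beta)}2\bigl((1+\beta)\norm{d_k}^2+\beta\norm{d_{k-1}}^2\bigr).
\end{multline*}
Adding $\frac{L\beta(1-\beta)}2\norm{d_k}^2$ to both sides gives the claim.
\end{proof}

\section{Theorem proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{proof}
If $t_k\geq3/2$, then $k\geq2$, and Lemmas~\ref{lem:Lyapunov} and~\ref{lem:lower} give
\begin{align*}
  2t_k^2J_k\leq V_k\leq\frac1\gamma\norm{x_0-x_\star}^2.
\end{align*}
For $k=1$, Lemma~\ref{lem:properties}~i) and~v) give $\frac1\gamma\norm{x_1-x_\star}^2\geq\frac32F_1$ and
\begin{align*}
  \Phi_1\geq J_1-\frac1{6L}\norm{w_1-u_1}^2\geq J_1-\frac1{6L}\Bigl(\frac32\norm{w_1}^2+3\norm{u_1}^2\Bigr)\geq J_1-\frac12F_1-F_0.
\end{align*}
The second inequality in \eqref{eq:start} then yields $2J_1\leq\frac1\gamma\norm{x_0-x_\star}^2$. Finally, both sequences named in the theorem satisfy $t_k\geq(k+1)/2$, so these two cases cover all $k\geq1$.
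\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

We compare the Lyapunov functions of two solutions, as is done for $\gamma L\leq1$ in \cite{BFN,JR}.

\begin{proof}
The sequence $(z_k)$ is bounded by Lemmas~\ref{lem:Lyapunov} and~\ref{lem:lower}~i). Since
\begin{align}\label{eq:average}
  x_k=\Bigl(1-\frac1{t_k}\Bigr)x_{k-1}+\frac1{t_k}z_k
\end{align}
is a convex combination, $(x_k)$ is bounded too. Theorem~\ref{thm:rate} gives $J_k\to0$, and $J$ is weakly lower semicontinuous. Hence every weak sequential cluster point of $(x_k)$ is a solution. It suffices to show that any two such points $p$ and $q$ coincide.

For both choices $x_\star=p$ and $x_\star=q$, the sequence $(V_k)_{k\geq2}$ is nonincreasing and nonnegative, so it converges. By Lemma~\ref{lem:properties}~ii), only the first term of $V_k$ depends on this choice. Thus $\norm{z_k-p}^2-\norm{z_k-q}^2$ converges, and so $\inpr{z_k}{p-q}$ has a limit $\lambda$.

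Let $\eta_k=\lvert\inpr{x_k}{p-q}-\lambda\rvert$ and $\varepsilon>0$. By \eqref{eq:average},
\begin{align*}
  \eta_k-\varepsilon\leq\Bigl(1-\frac1{t_k}\Bigr)(\eta_{k-1}-\varepsilon)
\end{align*}
for all large $k$. The increments of $(t_k)$ are less than $1$, so $\sum_k1/t_k=\infty$, and hence $\limsup_k\eta_k\leq\varepsilon$. This proves $\inpr{x_k}{p-q}\to\lambda$. Passing to the two subsequences gives $\inpr{p}{p-q}=\inpr{q}{p-q}$, that is, $p=q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:constant}}

\begin{proof}
Lemma~\ref{lem:constant} and \eqref{eq:step-constant} give $\sum_k\norm{d_k}^2<\infty$, and hence also $\sum_k\norm{x_k-y_k}^2<\infty$. Fix a solution $x_\star$ and let $\rho_k=\norm{x_k-x_\star}^2$. We first show that $(\rho_k)$ converges, by the argument of Alvarez and Attouch \cite{AA}. Since $\gamma L<2$, the map $\Prox\circ(\mathrm{Id}-\gamma\nabla f)$ is nonexpansive by \eqref{eq:coco}, and it fixes $x_\star$. With \eqref{eq:affine}, this gives, for $k\geq1$,
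\begin{align}\label{eq:rho}
  \rho_{k+1}\leq\norm{y_{k+1}-x_\star}^2=\rho_k+\beta(\rho_k-\rho_{k-1})+\beta(1+\beta)\norm{d_k}^2.
\end{align}
The numbers $\pi_k=\max\{\rho_k-\rho_{k-1},0\}$ thus satisfy $\pi_{k+1}\leq\beta\pi_k+2\norm{d_k}^2$. As $\beta<1$, they are summable, and the nonnegative sequence $(\rho_k)$ converges.

Next, \eqref{eq:solution} implies
\begin{align*}
  \Phi_{k+1}+\beta(F_k-F_{k-1})\leq\frac1\gamma\bigl(\norm{y_{k+1}-x_\star}^2-\rho_{k+1}\bigr).
\end{align*}
Summing over $k$ and using the equality in \eqref{eq:rho}, we see that the partial sums of $(\Phi_k)$ are bounded above. Lemma~\ref{lem:properties}~v) and $\gamma L<2$ give
\begin{align}\label{eq:J-Phi}
  J_k\leq\Phi_k+\frac L2\norm{x_k-y_k}^2.
\end{align}
Consequently, $(J_k)_{k\geq1}$ and $(E_k)_{k\geq2}$ are summable. Since $(E_k)$ is nonnegative and nonincreasing, $E_k=o(1/k)$. Lemma~\ref{lem:constant} then gives $\norm{d_k}^2=o(1/k)$, and so $\norm{x_k-y_k}^2=o(1/k)$. As $\Phi_k\leq E_k$, inequality \eqref{eq:J-Phi} shows that $J_k=o(1/k)$.

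In particular, all weak sequential cluster points of $(x_k)$ are solutions. Since $\norm{x_k-x_\star}$ converges for every solution $x_\star$, Opial's lemma \cite[Lemma~2.47]{BC} yields weak convergence to a solution.
\end{proof}

\section{Counterexample}\label{sec:counterexample}

The familiar instability on quadratics shows that both step size conditions are necessary. We give a direct proof that allows $\beta_k$ to vary. Let $\Hil=\Real$, $f(x)=\frac L2x^2$, $g=0$, and $x_0=1$, and suppose that $\kappa=\gamma L-1>0$. Then $x_k=-\kappa y_k$, so the numbers $r_k=(-1)^kx_k$ satisfy
\begin{align*}
  r_0=1,\qquad r_1=\kappa,\qquad r_{k+1}=\kappa\bigl((1+\beta_k)r_k+\beta_kr_{k-1}\bigr).
\end{align*}
They are all positive, and with $m_k=\min\{r_k,r_{k-1}\}$ we have
\begin{align}\label{eq:growth}
  r_{k+1}\geq\kappa(1+2\beta_k)m_k.
\end{align}

Let Assumption~\ref{ass:momentum} hold and let $\gamma L>4/3$. Then $\beta_k\to1$ and $\kappa>1/3$, so there is $\lambda>1$ with $\kappa(1+2\beta_k)\geq\lambda$ for all large $k$. For these $k$, \eqref{eq:growth} gives $m_{k+1}\geq m_k$ and $m_{k+2}\geq\lambda m_k$. Hence $\lvert x_k\rvert\to\infty$, and the conclusions of Theorems~\ref{thm:rate} and~\ref{thm:weak} fail.

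Now let $\beta_k=\beta$ and $\gamma L\geq2(1+\beta)/(1+2\beta)$. This is equivalent to $\kappa(1+2\beta)\geq1$, so \eqref{eq:growth} gives $r_k\geq\min\{1,\kappa\}$ for all $k$. The iterates alternate in sign and stay away from zero, so they do not converge.

\section{The leading constant}\label{sec:constant}

The longer step improves the actual worst case of the method. To see this, we use a linear objective on a half-line, the type of example considered in \cite{THG}. Let $t_k=(k+1)/2$, so that $\beta_k=(k-1)/(k+2)$. Let $\Hil=\Real$ and $f(x)=\lambda x$ with $\lambda>0$, let $g$ be the indicator function of $[0,\infty)$, and let $x_0=R>0$. The solution is $x_\star=0$.

While the constraint is inactive, $d_1=-\gamma\lambda$ and $d_{k+1}=\beta_kd_k-\gamma\lambda$. By induction, $d_k=-\gamma\lambda(k+2)/4$ for $k\geq2$, and therefore
\begin{align*}
  x_k=R-\frac{\gamma\lambda}8(k^2+5k+2).
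\end{align*}
Given $K\geq1$, choose $\lambda=4R/(\gamma(K^2+5K+2))$. The iterates then decrease to $x_K=R/2$, so the constraint is indeed inactive up to iteration $K$, and $J(x_K)=\lambda R/2$. Together with Theorem~\ref{thm:rate}, this shows that, for $0<\gamma L\leq4/3$,
\begin{align*}
  \frac{2R^2}{\gamma(K^2+5K+2)}\leq\sup J(x_K)\leq\frac{2R^2}{\gamma(K+1)^2}.
\end{align*}
The supremum is over all problems satisfying Assumption~\ref{ass:problem} and all starting points within distance $R$ of a solution. The two bounds are asymptotically equal. For every $K\geq8$, the upper bound at $\gamma=4/(3L)$ is strictly smaller than the lower bound at any $\gamma\leq1/L$.

\end{document}
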